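# Selection rule for opposite stability and one-way beam routing in parity-time-symmetric double-channel potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solitons in a class of parity-time-symmetric double-channel potentials undergo symmetry breaking with opposite stability on the two asymmetric branches, an effect previously known from numerical examples. The leading-order growth rate is obtained in closed form for general nonlinearities, and its sign selects the stable channel. We also prove, for the full wave equation, that nearly all self-trapped two-mode beams are routed into that channel, while untrapped beams keep oscillating between the channels.

---

Light in two identical coupled waveguides can break the mirror symmetry of the structure once its power is high enough. For real potentials, this bifurcation and the nearby dynamics are understood rigorously [1–3], and the two asymmetric solitons share their stability. Symmetry breaking also occurs in parity-time (PT) symmetric potentials of Wadati type [4,5].

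For such potentials, Yang [6] found numerically that cubic-quintic and saturable nonlinearities make one asymmetric soliton stable and the other unstable. He also simulated one-way transmission of intense beams. Related two-dimensional computations appear in [7]. A conservation law accounts for the existence of soliton families in Wadati potentials [8–10], but their stability has been studied by numerical and variational approximations [11–13]. To our knowledge, the observations of [6] have not been proved, and no rule predicts the stable branch or the growth rate.

In this article we prove both observations for well-separated channels and derive that rule. The mechanism is that $\partial_xF'(|\psi|^2)$, where $F$ is the nonlinear index, acts as a damping coefficient of indefinite sign. The gain and loss need not be weak.

Our model is
$$
i\Psi_z+\Psi_{xx}+V\Psi+F(|\Psi|^2)\Psi=0,\qquad V=g^2+\alpha g+ig',\qquad g=h(x+L)+h(x-L).\tag{1}
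$$
The hump $h$ is real, even and smooth, and it and its derivatives decay faster than any exponential. The function $F$ is real and smooth, with
$$
F(\rho)=\sigma\rho+\gamma\rho^2+O(\rho^3),\qquad \sigma\neq0 .
$$
A bar denotes complex conjugation, PT is the map $\psi(x)\mapsto\bar\psi(-x)$, and $\langle f_1,f_2\rangle=\mathrm{Re}\int\bar f_1f_2\,dx$. We put
$$
D=\partial_x+i(g+\alpha/2),\qquad H=\partial_x^2+V=\bar DD-\alpha^2/4 .
$$
Both $D$ and $\bar D$ are skew-adjoint. Hence, for every $\Psi\in H^2$ and real $\mu$,
$$
\langle D\Psi,\,(H+F(|\Psi|^2)-\mu)\Psi\rangle=0 .\tag{2}
$$
In particular, $Q=\mathrm{Im}\int\bar\Psi D\Psi\,dx$ is conserved [9].

Our assumptions concern a single channel, $V_0=h^2+\alpha h+ih'$. Let $f_\pm\sim e^{\mp\kappa x}$, as $x\to\pm\infty$, solve $f''+V_0f=\kappa^2f$. Their Wronskian $W_0=f_-'f_+-f_-f_+'$ is entire, and $W_0(\bar\kappa)=\overline{W_0(\kappa)}$. We assume:

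- **(A1)** $W_0$ has exactly one zero $\kappa_0$ in $\mathrm{Re}\,\kappa>0$, and it is simple.
- **(A2)** $|W_0(i\xi)|^2>2\xi^2$ for all real $\xi$.

Thus the channel is single-mode, has no threshold resonance, and has transmittance below two.

The zero $\kappa_0$ is real, and $2\kappa_0\int f_-f_+=W_0'(\kappa_0)>0$. The guided mode $u$ can therefore be chosen PT-symmetric with $\int u^2=1$. Let $D_0$ be $D$ with $g$ replaced by $h$. Both $D_0u$ and $\bar u$ are eigenfunctions of $D_0\bar D_0$ with the same eigenvalue, so PT symmetry gives
$$
D_0u=ik\bar u,\qquad k\in\mathbb R,\qquad k^2=\kappa_0^2+\alpha^2/4 .\tag{3}
$$
Our last assumption is:

- **(A3)** The real number $c_0=\int|u|^2u^2\,dx$ is nonzero.

For large $L$, the operator $H$ has two eigenvalues $\mu_m\pm\tau$ (Lemma 1 below), where
$$
\tau=\frac{4\kappa_0^2}{W_0'(\kappa_0)}\,e^{-2\kappa_0L}\,[1+o(1)] .\tag{4}
$$
All asymptotics refer to $L\to\infty$, and $C$ denotes constants independent of $L$. We set
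$$
c=\sigma c_0,\qquad \Gamma=\frac{\gamma}{\sigma k}.
$$

**Theorem 1.** *Assume (A1)–(A3) and fix $K>0$. For large $L$, Eq. (1) has a smooth curve of solitons $\psi_se^{i\mu_sz}$, $|s|\le K$, with*
$$
\psi_s=\sqrt\tau\,[A_1u(x+L)+A_2u(x-L)+o(1)],\qquad A_j\in\mathbb R,\quad A_1^2-A_2^2=s,\quad A_1A_2=1/c .
$$
*Up to a phase, $\psi_{-s}$ is the PT image of $\psi_s$. At $s=0$ the curve crosses a branch of PT-symmetric solitons. For $s\ne0$, the entire linear-stability spectrum consists of $\pm i[\mu_s,\infty)$, a double zero eigenvalue, and the pair*
$$
\lambda=\tau^3s\,[\Gamma+o(1)]\pm i\tau s\,[c+o(1)],\tag{5}
$$
*uniformly in $0<|s|\le K$. Hence, if $\gamma\neq0$, the branch $\Gamma s<0$ is spectrally stable and the branch $\Gamma s>0$ is unstable.*

The assumptions hold for an explicit class of strongly non-Hermitian channels.

**Proposition 1.** *Let $h>0$ satisfy $\|h-h_0\|_{L^1}<\pi/4$, where $h_0=2\kappa_1\,\mathrm{sech}\,2\kappa_1x$ for some $\kappa_1>0$. Put $\Theta=\int h$. If $|\alpha|$ is small and $\alpha\sin\Theta>0$, then (A1)–(A3) hold, with $k>0$ and $c_0>0$. In particular, they hold for $h=2e^{-x^2}$ and small $\alpha<0$.*

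This Gaussian is the hump used in [6], where $\alpha<0$, $\sigma=1$ and $\gamma=-0.1$. For these signs, (5) makes the left soliton ($s>0$) stable, as computed there.

*Proof.* First let $\alpha=0$. If
$$
y_1'=\kappa y_1-hy_2,\qquad y_2'=hy_1-\kappa y_2,
$$
then $y_1-iy_2$ solves the single-channel equation. Thus $W_0=2\kappa a(\kappa)$, where $y\sim(e^{\kappa x},0)$ at $-\infty$ and $y_1\sim ae^{\kappa x}$ at $+\infty$. For $h_0$ one has $a=(\kappa-\kappa_1)/(\kappa+\kappa_1)$ [14].

For imaginary $\kappa$ the system is unitary, and the angle between the solutions for $h$ and $h_0$ grows at rate at most $|h-h_0|$. So $|a|\ge\cos\|h-h_0\|_{L^1}>1/\sqrt2$ on the imaginary axis. The same bound holds along the segment from $h_0$ to $h$, and $a\to1$ at infinity. Hence $a$ has exactly one zero in the right half-plane.

For small $\alpha$, these facts persist away from $\kappa=0$. At $\alpha=\kappa=0$ we have $f_-=\exp(-i\int_{-\infty}^xh)$ and $f_+=\exp(i\int_x^\infty h)$. This gives $a(0)=\cos\Theta$ and $\partial_\alpha W_0=-\int hf_-f_+=-\sin\Theta$, so
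$$
W_0=2\kappa\cos\Theta-\alpha\sin\Theta+O(|\kappa|^2+\alpha^2).
$$
Here $\cos\Theta<-1/\sqrt2$. For $\mathrm{Re}\,\kappa\ge0$, the linear part has squared modulus at least $4|\kappa|^2\cos^2\Theta+\alpha^2\sin^2\Theta$. This proves (A1) and (A2).

The signs can be checked at $\alpha=0$, by a phase argument as in [15]. With $u=re^{i\theta}$, Eq. (3) reads $r'/r=k\sin2\theta$ and $\theta'=k\cos2\theta-h$. For $k\ge0$, take the solution with $\theta(+\infty)=-\pi/4$. Since $\theta'<0$ on $[-3\pi/4,-\pi/4]$, we have $\theta>-\pi/4$ everywhere.

The value $\theta(0)$ equals $\Theta/2-\pi/4>0$ at $k=0$ and tends to $-\pi/4$ as $k\to\infty$. It therefore vanishes for some $k>0$, which produces the mode. As $\theta$ can cross $\pi/4$ only downward, $|\theta|<\pi/4$. Thus $\mathrm{Re}\,u^2>0$ and $c_0>0$.

For the Gaussian, take $\kappa_1=1$. The function $\ln\cosh2\sqrt t$ is concave and $\cosh3>e^{9/4}$, so $h\ge h_0$ for $|x|\le3/2$. Also $\int_{3/2}^\infty h_0\le2e^{-3}$, and $\min(h,h_0)\ge2e^{-4}$ on $[3/2,2]$. Hence
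$$
\|h-h_0\|_{L^1}\le2\sqrt\pi-\pi+4(2e^{-3}-e^{-4})<0.73<\pi/4 .
$$
Finally, $\sin\Theta=\sin2\sqrt\pi<0$. ∎

The proof of Theorem 1 starts with the linear double channel. Let $d(x)=1+\big||x|-L\big|$ and $\omega=d^{-2}$. Let $\mathcal X$ be $H^2$ with the weight $e^{\varepsilon d}$, for a small fixed $\varepsilon>0$.

**Lemma 1.** *For large $L$, the spectrum of $H$ consists of $(-\infty,0]$ and two simple real eigenvalues $\mu_m\pm\tau$ near $\kappa_0^2$, with $\tau$ given by (4). Their eigenspaces span a plane with a basis $e_{1,2}=u(x\pm L)+o(1)$ in $\mathcal X$. PT exchanges $e_1$ and $e_2$, and*
$$
\int e_ie_j=\delta_{ij},\qquad (H-\mu_m)e_{1,2}=\tau e_{2,1}.
$$
*Let $P^cf=f-\sum_je_j\int e_jf$. Then $(H-\lambda)^{-1}P^c$ is uniformly bounded on $\mathcal X$ for $\lambda$ near $\kappa_0^2$, and*
$$
\|\omega(H-\lambda)^{-1}P^c\omega\|_{L^2\to L^2}\le CL^3\qquad\text{for all }\lambda\notin(-\infty,0].\tag{6}
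$$

*Proof.* Write $2\kappa f_\mp\sim W_0e^{\pm\kappa x}+B_\mp e^{\mp\kappa x}$ as $x\to\pm\infty$. Taking Wronskians with the solutions for $-\kappa$ gives
$$
B_+B_-=W_0(\kappa)W_0(-\kappa)+4\kappa^2 .
$$
Evaluate the Wronskian $W$ of the Jost solutions $f^L_\pm$ of $H$ at $x=0$. For bounded $\kappa$, up to errors smaller than any exponential in $L$,
$$
W=\frac{W_0^2}{2\kappa}\left(1-Re^{-4\kappa L}\right),\qquad R=\frac{B_+B_-}{W_0^2}.\tag{7}
$$
By (A2), $|R(i\xi)|=|1-4\xi^2/|W_0|^2|\le1-\xi^2/C$ for bounded $\xi$. Therefore, for $\mathrm{Re}\,\kappa\ge0$ away from $\kappa_0$ and large $L$,
$$
|Re^{-4\kappa L}|\le\left(1-(\mathrm{Im}\,\kappa)^2/C\right)e^{-\mathrm{Re}\,\kappa}.
$$
This gives $|W|\ge|\kappa|/C$. For $|\kappa|\le1/(CL)$, Taylor expansion with $R(0)=1$ gives $|W|\ge L/C$. For large $|\kappa|$, the Volterra equations give $|W|\ge|\kappa|$. Altogether, $|W|\ge1/(CL)$ outside a fixed disc about $\kappa_0$.

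The Volterra kernel for $e^{\pm\kappa x}f_\pm^L$ is bounded by $|x-y||V(y)|$. On each half-line, $|x-y|\le2d(x)d(y)$. Gronwall's inequality, applied to the two half-lines in turn, gives $|e^{\pm\kappa x}f^L_\pm|\le CL\,d(x)$. So the Green function is bounded by $CL^3d(x)d(y)$ outside the disc.

On the boundary of the disc the Volterra kernel is bounded by $C|V(y)|$, and the Green function by $Ce^{-\kappa_0|x-y|/2}$. Cauchy's formula inside the disc completes both resolvent bounds.

Since $B_+B_-=4\kappa_0^2$ at $\kappa_0$, Rouché's theorem and sign changes in (7) give exactly two zeros $\kappa_\pm$ in the disc. They are real, and $W_0(\kappa_\pm)\sim\pm2\kappa_0e^{-2\kappa_0L}$. This proves (4).

Write $u=a_0f_+=\bar a_0f_-$. Near $x=0$, to leading order,
$$
\bar a_0f_-(x+L,\kappa_\pm)=e^{-\kappa_0L}\left(\pm\bar a_0e^{\kappa_0x}+a_0e^{-\kappa_0x}\right)=\pm a_0f_+(x-L,\kappa_\pm).
$$
The eigenfunctions are thus $u_\pm=2^{-1/2}[u(x+L)\pm u(x-L)]+o(1)$. Choose them PT-even and PT-odd respectively, with $\int u_\pm^2=1$, and put $e_{1,2}=(u_+\pm u_-)/\sqrt2$. ∎

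Everything constructed below comes from uniformly smooth data by contractions, contour integrals or finitely many iterations. Error estimates therefore also hold after any fixed number of derivatives in the bounded parameters $s$ and $A=(A_1,A_2)$.

Substituting $\Psi=\sqrt\tau\,e^{i\mu_mz}(A_1e_1+A_2e_2)$ into (1) and projecting gives, to leading order, the dimer
$$
\dot A_1=i(A_2+c|A_1|^2A_1),\qquad \dot A_2=i(A_1+c|A_2|^2A_2),\tag{8}
$$
where the dot is $d/d\zeta$ and $\zeta=\tau z$. This dimer is conservative. The real part of (5) is smaller than the dimer frequencies by a factor $\tau^2$, and we will extract it from an exact identity.

Let $\psi$ be a soliton with propagation constant $\mu$. Put $\rho=|\psi|^2$, $\phi=D\psi$ and $\nu=\mu+\alpha^2/4$. The real-linear stability operator and its adjoint are
$$
\mathcal Ly=i\left[(\bar DD+F-\nu)y+2F'\psi\,\mathrm{Re}(\bar\psi y)\right],\qquad
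\mathcal L^\dagger v=-i(D\bar D+F-\nu)v+2F'\psi M,
$$
where $M=\mathrm{Im}(\bar\psi v)$. One checks that $\mathcal L(i\psi)=0$ and $\mathcal L^\dagger(i\phi)=0$. For smooth localized $v,\tilde v$ with $\int M=\int\tilde M=0$, set $\beta=\int_{-\infty}^xM$ and
$$
\mathcal S(v,\tilde v)=-\langle v,\bar D\tilde v\rangle+2\int F'(\rho)\,\beta\tilde M\,dx,\qquad
\mathcal D(v,\tilde v)=\int\partial_x[F'(\rho)]\,\beta\tilde\beta\,dx .
$$
The form $\mathcal S$ is modelled on Magri's second Hamiltonian structure of the cubic Schrödinger equation [16].

**Lemma 2.** *For any real $g$, any $F$ and any soliton,*
$$
\mathcal S(v,\tilde v)+\mathcal S(\tilde v,v)=-2\mathcal D(v,\tilde v),\qquad \mathcal S(v,i\phi)=0,\qquad \mathcal S(\mathcal L^\dagger v,\tilde v)=\mathcal S(\mathcal L^\dagger\tilde v,v).\tag{9}
$$

*Proof.* The first two relations follow by integration by parts, using $\bar D\phi=(\nu-F)\psi$. The same equation shows that the function $\beta$ belonging to $\mathcal L^\dagger v$ is $\mathrm{Re}(\bar\phi v-\bar\psi\bar Dv)$. Hence
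$$
\begin{aligned}
\mathcal S(\mathcal L^\dagger v,\tilde v)={}&\langle iD\bar Dv,\bar D\tilde v\rangle-2\int F'\left[M\,\mathrm{Re}(\bar\psi\bar D\tilde v)+\tilde M\,\mathrm{Re}(\bar\psi\bar Dv)\right]\\
&+\langle i(F-\nu)v,\bar D\tilde v\rangle+2\int F'\tilde M\,\mathrm{Re}(\bar\phi v).
\end{aligned}
$$
The first line is symmetric in $v$ and $\tilde v$. Subtracting from the second line its transpose leaves
$$
\int F'\left[-\rho_x\,\mathrm{Im}(\bar v\tilde v)+2\tilde M\,\mathrm{Re}(\bar\phi v)-2M\,\mathrm{Re}(\bar\phi\tilde v)\right]dx .
$$
The bracket vanishes pointwise, because $\rho_x=2\,\mathrm{Re}(\bar\psi\phi)$. ∎

We will also use $p(x)=\int_{-\infty}^x\mathrm{Re}\,u^2$, which satisfies $p(x)+p(-x)=1$. Equation (3) and parity give
$$
(|u|^2)'=2k\,\mathrm{Im}\,u^2,\qquad \int(|u|^2)'p^2=-c_0,\qquad\int(|u|^2)'(1-p)^2=c_0 .\tag{10}
$$

*Proof of Theorem 1.*

*Existence.* Put $\psi=\sqrt\tau(A_1e_1+A_2e_2+\chi)$ and $\mu=\mu_m+\tau m$, with $\chi=P^c\chi$. By Lemma 1, the $P^c$ part of the soliton equation has a unique small solution $\chi=O(\tau)$ in $\mathcal X$.

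Take $A_1=r_1e^{i\varphi/2}$, $A_2=r_2e^{-i\varphi/2}$ and $s=r_1^2-r_2^2$. The remaining residual is $\tau^{3/2}(b_1A_1e_1+b_2A_2e_2)$, where
$$
b_1=-m+\frac{r_2}{r_1}e^{-i\varphi}+cr_1^2+o(1),\qquad b_2(r_1,r_2,\varphi,m)=\overline{b_1(r_2,r_1,\varphi,m)} .
$$
The second relation is exact, by PT symmetry. Thus $\mathrm{Re}(b_1-b_2)$ is smoothly divisible by $s$. Consider the three equations
$$
\mathrm{Re}(b_1+b_2)=0,\qquad \mathrm{Im}(b_1-b_2)=0,\qquad \frac{\mathrm{Re}(b_1-b_2)}{s}=c-\frac{\cos\varphi}{r_1r_2}+o(1)=0 .
$$
In the limit they have the nondegenerate solution $\cos\varphi=\mathrm{sgn}\,c$, $r_1r_2=1/|c|$, $m=c(r_1^2+r_2^2)$. The implicit function theorem continues it, and $m$, $\varphi$ and $r_1r_2$ are even in $s$.

Now $b_1=b_2=i\vartheta$ with $\vartheta$ real. Equations (2) and (3) give $\vartheta\,[k(r_1^2+r_2^2)+o(1)]=0$, so $\vartheta=0$. This use of the conservation law follows [8,10]. When $r_1=r_2$, the first two equations alone yield the symmetric branch. A constant phase rotation makes the leading amplitudes $A_j$ real.

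*Spectrum away from zero.* The complexified $\mathcal L$ equals $\mathrm{diag}\big(i(H-\mu),-i(\bar H-\mu)\big)$ plus a multiplication operator bounded by $C\tau\omega^2$. Its essential spectrum is $\pm i[\mu,\infty)$.

Outside this set and a small fixed disc about zero, (6) bounds the Birman–Schwinger operator by $CL^3\tau<1$. There is no spectrum there. Inside the disc, Riesz projection shows that the total multiplicity is four.

*The small eigenvalues.* The corresponding real invariant subspace of $\mathcal L^\dagger$ consists of vectors $\xi_1\bar e_1+\xi_2\bar e_2+O(\tau)$, $\xi\in\mathbb C^2$. The range of $\mathcal L^\dagger$ lies in the hyperplane $\int M=\langle v,i\psi\rangle=0$. Within the invariant subspace, choose a basis $v_0=-i\phi/(k\sqrt\tau)$, $v_1$, $v_2$ of this hyperplane with, up to $o(1)$,
$$
\xi=(A_1,A_2),\qquad (i/A_1,-i/A_2),\qquad (A_1,-A_2),
$$
respectively.

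With $n=|A_1|^2+|A_2|^2$, these covectors measure $\delta n/2$, $\delta\varphi$ and $\delta s/2$. Linearizing (8) gives $\delta\dot s=4\,\delta\varphi/c$ and $\delta\dot\varphi=c^3s(n\,\delta n-s\,\delta s)/4$. Hence $\mathcal L^\dagger v_j=\sum_im_{ij}v_i$, where
$$
m_{12}=\tau\left[\frac2c+o(1)\right],\qquad m_{21}=-\tau\left[\frac{c^3s^2}2+o(1)\right],\qquad m_{01}=O(\tau),
$$
and $m_{11},m_{22},m_{02}=o(\tau)$. Two of the four eigenvalues are zero. The other two belong to the matrix $(m_{ij})_{i,j=1,2}$, whose trace and determinant we call $T$ and $\Delta$.

Write $\mathcal S_{ij}=\mathcal S(v_i,v_j)$ and $\mathcal D_{ij}=\mathcal D(v_i,v_j)$. The last relation in (9) reads
$$
m_{01}\mathcal S_{02}+m_{11}\mathcal S_{12}+m_{21}\mathcal S_{22}=m_{02}\mathcal S_{01}+m_{12}\mathcal S_{11}+m_{22}\mathcal S_{21}.\tag{11}
$$
The other two relations give $\mathcal S_{0j}=-2\mathcal D_{0j}$, $\mathcal S_{jj}=-\mathcal D_{jj}$ and $\mathcal S_{21}=-\mathcal S_{12}-2\mathcal D_{12}$. Equation (3) gives $\mathcal S_{12}=2k+o(1)$.

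Since $\partial_xF'=(2\gamma+O(\tau))\rho_x$, every $\mathcal D_{ij}$ is $O(\tau^2)$. By (10), $\beta_0$ and $\beta_2$ are multiples of $|u|^2$ in each channel to leading order. So $\mathcal D_{02}$ and $\mathcal D_{22}$ are $o(\tau^2)$.

In contrast, $\beta_1/\sqrt\tau$ equals $p(x+L)+o(1)$ on the left and $1-p(x-L)+o(1)$ on the right. Therefore
$$
\mathcal D_{11}=-2\gamma c_0\tau^2s+o(\tau^2).
$$
Substitution into (11) gives
$$
T=\tau^3[2\Gamma s+o(1)],\qquad \Delta=\tau^2[c^2s^2+o(1)],\tag{12}
$$
with errors small in $C^2[-K,K]$.

PT reverses the sign of the spectrum, so $T$ is odd in $s$ and $\Delta$ is even. At $s=0$, evenness of $\mu_s$ gives $\mathcal L\,\partial_s\psi=0$, and evenness of $Q(\psi_s)$ gives $\langle v_0,\partial_s\psi\rangle=0$. The functional $\langle\cdot,\partial_s\psi\rangle$ thus annihilates $v_0$ and the range of $\mathcal L^\dagger$, but not $v_2$. Hence $\Delta(0)=0$.

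Consequently (12) improves to $T=\tau^3s[2\Gamma+o(1)]$ and $\Delta=\tau^2s^2[c^2+o(1)]$, which proves (5). ∎

We now turn to nonlinear propagation. Put
$$
n=|A_1|^2+|A_2|^2,\qquad s=|A_1|^2-|A_2|^2,\qquad X+iY=2A_1\bar A_2 .
$$
The dimer (8) becomes
$$
\dot s=2Y,\qquad \dot X=-csY,\qquad \dot Y=(cX-2)s
$$
on the sphere $s^2+X^2+Y^2=n^2$. It conserves $E_0=\mathrm{sgn}(c)X+|c|s^2/4$.

Orbits with $|E_0|<n$ are closed and cross $s=0$ twice, transversally. The set $E_0>n$ is nonempty exactly when $|c|n>2$. It then consists of two self-trapped regions, which meet at a saddle on $s=0$. Each contains one maximum of $E_0$, corresponding to an asymmetric soliton. A beam launched in a single channel is self-trapped when $|c|n>4$.

**Theorem 2.** *Assume (A1)–(A3) and $\gamma\ne0$. Fix a compact set $\mathcal K\subset\mathbb C^2$ and $\epsilon>0$. For large $L$ there is a smooth family of beams $\Phi(A)=\sqrt\tau[A_1e_1+A_2e_2+O(\tau)]$ with the following properties. If $A^0\in\mathcal K$ and $\|\Psi(0)-\Phi(A^0)\|_{H^2}\le\tau^{20}$, then the solution of (1) exists for $0\le z\le\tau^{-4}$.*

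*(a) Suppose that $\mathcal K\subset\{E_0>n\}$ and that $\mathcal K$ contains no maximum of $E_0$ with $\Gamma s>0$. Let $s_*=-\mathrm{sgn}(\Gamma)\sqrt{n^2-4/c^2}$, with $n=|A^0|^2$. Then*
$$
\min_\theta\|\Psi(z)-e^{i\theta}\psi_{s_*}\|_{H^2}\le\epsilon\sqrt\tau\qquad\text{for}\quad CL\tau^{-3}\le z\le\tau^{-4}.
$$
*This holds for every $A^0\in\mathcal K$ with $\Gamma s<0$, and for every other $A^0\in\mathcal K$ outside a set of measure $O(L\tau^2)$.*

*(b) Suppose that $\mathcal K\subset\{|E_0|<n\}$. For $z\le\tau^{-4}$, the variables $(s,X,Y)$ of $A_j=\tau^{-1/2}\int e_j\Psi$ keep circulating within $o(1)$ of the dimer orbit through $A^0$. This orbit is symmetric under $s\mapsto-s$.*

So the destination of a self-trapped beam does not depend on its input channel. Part (a) is a departure from the dimer, in which a self-trapped beam never changes sides.

The proof needs a nonlinear counterpart of Lemma 2. Remove the factor $e^{i\mu_mz}$ from $\Psi$, and now put $\nu=\mu_m+\alpha^2/4$, $\rho=|\Psi|^2$ and $\phi=D\Psi$. Introduce an auxiliary field $b$ by
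$$
(\nu-F(\rho))\,b=S(|b|^2)\,\phi+ib_z,\qquad S(t)=\sqrt{1-2F(\nu t)/\nu},\tag{13}
$$
and define
$$
\mathcal C=\mathrm{Im}\int\left[\bar\Psi b+\mathcal M(|b|^2)\,\bar b\,\bar Db\right]dx,\qquad \mathcal M(t)=\frac1{2t}\int_0^t\frac{dt'}{S(t')} .
$$
For the Kerr law, (13) is a form of the temporal Zakharov–Shabat equation. The next balance law is in the spirit of the anomalous conservation laws of [17].

**Lemma 3.** *For localized solutions of (1) and (13) with $S>0$, and with $\tilde\rho=\nu|b|^2$,*
$$
\frac{d\mathcal C}{dz}=-\frac1{2\nu}\int\frac{\tilde\rho_x}{S}\left[F(\rho)-F(\tilde\rho)-F'(\tilde\rho)(\rho-\tilde\rho)\right]dx .\tag{14}
$$

*Proof.* Since $2(t\mathcal M)'=1/S$, integration by parts gives
$$
\delta\mathcal C=\mathrm{Im}\int\left[\overline{\delta\Psi}\,b+\overline{\delta b}\,(\bar Db/S-\Psi)\right]dx .\tag{15}
$$
Insert $\Psi_z=i\bar D\phi+i(F-\nu)\Psi$ and $b_z=i(F-\nu)b+iS\phi$. The terms containing $\bar\phi\,\bar Db$ and $\bar\Psi b$ cancel, leaving
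$$
\frac12\int\left[S\rho_x-F(\rho)\,(|b|^2)_x/S\right]dx .
$$
Integrate the first term by parts and use $SS'=-F'(\tilde\rho)$. The result differs from (14) by the integral of $\tilde\rho_x$ times a function of $\tilde\rho$, which is zero. ∎

*Proof of Theorem 2.*

*Reduction.* Write $\Psi=\sqrt\tau\,U$ and $\mathcal N(U)=\tau^{-1}F(\tau|U|^2)U$. For $U=A_1e_1+A_2e_2+\chi$ with $\chi=P^c\chi$, Eq. (1) is equivalent to
$$
\dot A_j=Z_j:=i\left(A_{3-j}+\int e_j\mathcal N(U)\right),\qquad (H-\mu_m)\chi=-\tau\left[P^c\mathcal N(U)+i\dot\chi\right].
$$
Seek $\chi$ as a function of $A$, with $\dot\chi$ its derivative along $Z$. Iterate the second equation 24 times, starting from $\chi=0$.

By Lemma 1, each iteration gains a factor $\tau$. We obtain $U_*(A)$ and a vector field $Z(A)$, with residual $O(\tau^{25})$ in $\mathcal X$. Set $\Phi=\sqrt\tau\,U_*$.

The field $Z$ is $o(1)$-close to (8), commutes with phase rotations, and is exactly reversed by PT. The function $Q(\Phi)=k\tau[n+o(1)]$ is conserved along $Z$ up to the residual. Modulo phase, its level sets are spheres, which we parameterize by the direction of $A$. We also write $Z$ for the induced field on such a sphere. There PT fixes precisely the circle $s=0$.

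*Radiation.* We use a smoothing estimate of Kato's type [18]. If $\eta=P^c\eta$ and $\eta_z=i(H-\mu_m)\eta+P^c(f_1+f_2)$, then
$$
\|\eta\|_{L^\infty_zL^2}+\|\omega\eta\|_{L^2_zL^2}\le CL^3\left(\|\eta(0)\|_{L^2}+\|\omega^{-1}f_1\|_{L^2_zL^2}+\|f_2\|_{L^1_zL^2}\right).\tag{16}
$$
To prove it, remove $\mu_m$ by a phase factor and solve $\theta_z=i\theta_{xx}-\omega^2\theta+f_2$ with $\theta(0)=\eta(0)$. The energy identity gives (16) for $\theta$.

The difference $\eta-P^c\theta$ starts from zero and has the localized forcing $P^c[f_1+(iV+\omega^2)\theta]$. Plancherel's theorem in $z$ and (6) bound its weighted norm. Its energy identity then bounds its $L^2$ norm, because $|\mathrm{Im}\,V|\le C\omega^2$. Applying $H-\lambda_0$, with $\lambda_0$ large and fixed, gives the same estimate in $H^2$.

Write the true solution as $U=U_*(A)+\eta$ with $\eta=P^c\eta$. Then $\dot A-Z(A)$ is bounded by the $\omega$-weighted norm of $\eta$. The equation for $\eta$ has three kinds of forcing:

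- Terms containing $\mathcal N(U_*+\eta)-\mathcal N(U_*)-\mathcal N(\eta)$ or $\dot A-Z$. They are localized and bounded by $C\tau$ times the weighted norm of $\eta$.
- The term $\tau\mathcal N(\eta)$, bounded by $C\tau\|\eta\|_{H^2}^3$.
- The residual, of size $O(\tau^{25})$.

Since $L^3\tau\to0$, the first kind is absorbed by the left side of (16). Conservation of $Q$ keeps $A$ bounded. Local well-posedness in $H^2$ and a continuity argument now give, for $z\le\tau^{-4}$,
$$
\|\eta\|_{H^2}=O(\tau^{19}),\qquad \dot A=Z(A)+O(\tau^{19}),\qquad Q(\Phi(A))/\tau=\text{const}+O(\tau^{19}).\tag{17}
$$
Thus the true solution follows $Z$ on a fixed sphere, with forcing $O(\tau^{19})$.

*Energy law.* Take $\Psi=\Phi(A)$, with $\partial_z$ acting as $\tau Z$. Solve (13) for $b(A)$ by iteration, to an error $O(\tau^{10})$. Then (14) holds up to a negligible error. Equation (1) gives
$$
(|\phi|^2-\nu\rho)_x=2\,\mathrm{Im}(\bar\phi\Psi_z)-F\rho_x,\tag{18}
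$$
so $|\phi|^2-\nu\rho=O(\tau^2)$. It follows that $S/(\nu-F)=1/\nu+O(\tau^2)$. Hence $b=\phi/\nu+i\phi_z/\nu^2+O(\tau^{5/2})$, and
$$
\nu(\tilde\rho-\rho)=|\phi|^2-\nu\rho-\frac2\nu\,\mathrm{Im}(\bar\phi\phi_z)+O(\tau^3).
$$
Integrate (18) inward from $\mp\infty$, using (3), (8) and (10). In channel $j$, in its centred coordinate, this yields
$$
\nu(\tilde\rho-\rho)=-\tau^2\left[kYp_j+\left(\tfrac12X+c|A_j|^4\right)|u|^2+\tfrac12\sigma|A_j|^4|u|^4+o(1)\right],
$$
where $p_1=p$ and $p_2=1-p$.

The bracket in (14) equals $(\gamma+O(\tau))(\rho-\tilde\rho)^2$. Functions of $|u|^2$ integrate to zero against $(|u|^2)'$. Therefore (10) gives
$$
\frac{d\mathcal C}{dz}=\frac{\gamma\tau^5}{2\nu^3}\left[k^2c_0\,sY^2+Y\,\Pi(n,s,X)+o(1)\right]\tag{19}
$$
for a polynomial $\Pi$. Along the dimer, $Y=\dot s/2$, and $X$ is a polynomial in $s$ and $E_0$. So $Y\Pi$ is the $\zeta$-derivative of a polynomial.

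We also need the value of $\mathcal C$. By (15), replacing $b$ by $\phi/\nu$ changes it by $O(\tau^3)$. Using $\mathcal M=\frac12+\frac14\sigma|b|^2+O(\tau^2)$ and $q=\mathrm{Im}(\bar\Psi\phi)$, we find
$$
\begin{aligned}
2\nu^2\mathcal C-\nu Q&=-\langle\phi,\Psi_z\rangle+\frac\sigma2\int\rho q\,dx+O(\tau^3)\\
&=-k\tau^2\left[X+\frac c4(n^2+s^2)+o(1)\right].
\end{aligned}
$$
Define $E$ as
$$
\mathrm{sgn}(c)\left[\frac{\nu Q-2\nu^2\mathcal C}{k\tau^2}-\frac c4\Big(\frac Q{k\tau}\Big)^2\right],
$$
corrected by $\tau^2$ times a polynomial that cancels $Y\Pi$. Since $\nu=k^2+o(1)$, we obtain
$$
E=E_0+o(1),\qquad \dot E=-\tau^2\left[\,|c|\,\Gamma\,sY^2+o(1)\right].\tag{20}
$$

*Beams on the stable side.* Let $E_0>n$ and $\Gamma s<0$ initially. The function $sY^2$ does not vanish identically on any arc of a nonconstant dimer orbit. By compactness, (17) and (20), $E$ rises by at least $\tau^2/C$ per unit of $\zeta$ outside any fixed neighbourhood of its maximum. It never falls faster than $o(\tau^2)$.

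The sign of $s$ cannot change, since $E_0\le n$ on $s=0$. So the solution reaches any prescribed neighbourhood of the maximum by $\zeta=C\tau^{-2}$, and stays there while (17) holds. This proves (a) for these data.

*Beams on the unstable side.* First consider the unforced field $Z$. Its saddle lies on $s=0$ and has zero trace, by reversibility.

We claim that there is an area form $\Omega$, close to the standard one, such that away from the other equilibria
$$
|\mathrm{div}_\Omega Z|\le C\tau^2|Z| .\tag{21}
$$
Indeed, $E$ is a Morse function, and $dE(Z)=O(\tau^2)$ vanishes at its critical points. Morse coordinates and a partition of unity give $dE(Z)=\tau^2dE(Z')$ for a uniformly smooth field $Z'$. Then $Z-\tau^2Z'$ is $1+o(1)$ times the Hamiltonian field of $E$, so it preserves a suitable $\Omega$. Thus $\mathrm{div}_\Omega Z=O(\tau^2)$ in $C^1$. It vanishes at the saddle, which proves (21).

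Replace $Y$ by $\dot s/2$ in (20). The remainder then vanishes at the nondegenerate equilibria, so
$$
\dot E=-\tfrac14|c|\,\Gamma\tau^2s\dot s^2+o(\tau^2)|Z| .
$$
Suppose $\Gamma s\ge0$ and $E\ge-n/2$, away from the maximum. Every orbit arc of unit length contains a piece of fixed length away from the saddle. Hence $E$ falls by at least $\tau^2/C$ along each such arc, which keeps the orbit away from the maximum.

The orbit must meet $s=0$ before $E$ reaches $-n/2$. So, unless it converges to the saddle, it meets $s=0$ after an arc length at most $C\tau^{-2}$. By (21), areas are distorted by only a bounded factor along the way.

Call an orbit exceptional if it enters the disc of radius $\tau^2$ about the saddle before crossing $s=0$. Each passage near the saddle outside this disc lasts $O(\log\tau^{-1})=O(L)$. Thus either event occurs by $\zeta=CL\tau^{-2}$.

The flux through the boundary of the disc is $O(\tau^4)$. Exceptional initial points therefore have area $O(L\tau^2)$ on each sphere, and by Fubini's theorem measure $O(L\tau^2)$ in $\mathcal K$.

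A nonexceptional orbit crosses $s=0$ at some $\zeta_1\le CL\tau^{-2}$. By reversibility, at $2\zeta_1$ it arrives at the mirror image of its starting point, which is on the stable side. Moreover, $|Z|\ge\tau^2/C$ on $[0,2\zeta_1]$.

It remains to show that the true solution follows this orbit. Work in a planar chart, and let $y=aZ+y^\perp$ solve the variational equation. Liouville's formula and (21) show that $\Omega(Z,y)$ changes by a bounded factor. Hence $|y^\perp|$ is at most $C\tau^{-2}$ times the initial size of $y$. Since $Z$ itself solves the variational equation, $|\dot a|\le C|y^\perp|/|Z|$.

The propagator between any two points of $[0,2\zeta_1]$ is therefore bounded by $CL\tau^{-6}$. By Duhamel's formula and (17), the largest deviation $\delta$ of the true solution satisfies
$$
\delta\le CL^2\tau^{-8}(\tau^{19}+\delta^2).
$$
By continuity, $\delta=O(L^2\tau^{11})$. The true solution thus reaches the stable side, where the preceding step applies. This proves (a).

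*Untrapped beams.* If $|E_0|<n$, the orbits of $Z$ cross $s=0$ twice and are exactly closed, by reversibility. The value of $X$ at the crossing with $Y>0$ is a first integral with bounded gradient. By (17), it changes by $O(\tau^{16})$ over $\zeta\le\tau^{-3}$. This proves (b). ∎

The selection rule applies directly to other media. For the saturable law $F=\sigma\rho/(1+\rho)$ we have $\Gamma=-1/k$. In the potentials of Proposition 1, the left channel is then stable for focusing and defocusing saturation alike. In a cubic-quintic medium, reversing the sign of $\gamma$ reverses the direction of routing.

If instead $F=\sigma\rho+\gamma_j\rho^j+O(\rho^{j+1})$ with $j\ge3$, all the $\mathcal D_{il}$ in the proof of Theorem 1 are $O(\tau^j)$. The same computation gives
$$
\mathrm{Re}\,\lambda=\frac{j\gamma_j\tau^{j+1}}{2ck}\left(A_1^{2j-2}-A_2^{2j-2}\right)\left[\int|u|^{2j-2}u^2\,dx+o(1)\right].
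$$
The integral is positive in Proposition 1 when $|\alpha|$ is small enough. Thus every analytic non-Kerr law with $F'(0)\neq0$ produces opposite stability in such channels.

In summary, we have proved opposite stability of the two asymmetric branches, with control of the whole spectrum and an explicit growth rate. We have also proved one-way routing of self-trapped beams and reciprocal oscillation of untrapped ones. Lemmas 2 and 3 are exact and do not require separated channels. The theorems require large $L$ and power of order $\tau$, so they do not certify the particular values $L=1.2$, $\alpha=-0.5$ of [6]. Theorem 2 concerns inputs close to the two-mode family and long but finite distances.
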